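# Exact dynamics of open Dicke models at arbitrary pattern load, with an application to memory lifetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Open multimode Dicke models store binary patterns, one for each bosonic mode. Their dynamics is known to obey mean-field equations when the number $M$ of modes stays fixed as the number $N$ of spins diverges. An associative memory, however, should hold a number of patterns proportional to $N$. We derive the thermodynamic limit for every bounded ratio $M/N$, at any coupling strength and at all finite times. Each spin behaves as a two-level system in a self-consistent Gaussian quantum bath. The error is of order $1/N$ and has an asymptotic expansion to all orders. It follows that mean-field theory is exact when $M/N\to0$ and fails otherwise. As an application, we prove that a stored pattern survives for a time of order at least $1/\alpha$ at small load $\alpha=\lim M/N$.

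---

Spins coupled to several lossy cavity modes can act as an associative memory, with the patterns written in the signs of the couplings [1]. Carollo and Lesanovsky [2] proved that the mean-field equations of this model become exact as $N\to\infty$, and used them to locate a pattern-recognition transition. Their proof groups the spins into $2^{M-1}$ large spins, and its error bound grows at a rate exponential in $M$. Later theorems cover operator-valued rates, time-dependent generators and strongly correlated initial states [3], or give relative-entropy estimates for pair couplings of order $1/N$ [4]. In all these works the number of collective variables is independent of $N$.

The classical Hopfield network stores a number of patterns proportional to $N$ [5]. For Dicke models this regime has been studied with replica and Keldysh field theory [6], and its real-time dynamics with a truncated effective action [7]. Rigorous self-consistent limits are known for classical spin-glass dynamics [8]. They are also known for spin-glass quantum circuits of fixed depth, where the spins decouple into independent spin-boson systems [9]. To our knowledge, no such theorem exists for Dicke models, where time is continuous, the evolution is dissipative and extensively many unbounded operators are involved.

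In this paper we prove such a theorem. The limiting equations have the form that the cavity method leads one to expect. We show that they are exact, bound the finite-size error sharply, and use them to control pattern retrieval at long times.

**Open Dicke models at finite load.—** Let $X_k,Y_k,Z_k$ be the Pauli operators of spin $k$, and let $a_\mu$ annihilate a boson in mode $\mu$. The Hamiltonian of Ref. [2] is

$$H=\Omega\sum_{k=1}^N X_k+\sum_{\mu=1}^M\left(\Omega_\mu a_\mu^\dagger a_\mu+g\,x_\mu S_\mu\right),\qquad x_\mu=a_\mu+a_\mu^\dagger,\quad S_\mu=\frac1{\sqrt N}\sum_kG_{\mu k}Z_k, \tag{1}$$

where the $G_{\mu k}=\pm1$ are independent uniform signs. The state evolves under

$$\mathcal L\rho=-i[H,\rho]+\sum_\mu\kappa_\mu\left(a_\mu\rho a_\mu^\dagger-\tfrac12\{a_\mu^\dagger a_\mu,\rho\}\right)+\sum_k\mathcal D_k\rho . \tag{2}$$

Here $\mathcal D_k$ is a fixed single-spin Lindblad generator $\mathcal D$, possibly zero, acting on spin $k$.

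The initial state may be correlated with a fixed number $p\ge1$ of patterns. We call the modes $\nu\le p$ *cued*, and their parameters are arbitrary. The other modes form the *background*. Their parameters $\theta_\mu=(\Omega_\mu,\kappa_\mu)$ are drawn independently from a compactly supported law $P$. The load is

$$\alpha=(M-p)/N\in[0,\bar\alpha],$$

where $\bar\alpha\ge1$ is any fixed number. The model of Ref. [2] is the case $M=p$, $\mathcal D=0$.

The initial state $\rho_0$ is a product state. Spin $k$ is in an arbitrary state $\varrho_{\xi_k}$ that depends on its *type* $\xi_k=(G_{1k},\dots,G_{pk})$. Cued mode $\nu$ is in a coherent state of amplitude $\sqrt N\beta_\nu(0)$, and the background is in the vacuum. The macroscopic observables are

$$\hat m_\nu=S_\nu/\sqrt N,\qquad b_\nu=a_\nu/\sqrt N,$$

where $\hat m_\nu$ is the overlap with pattern $\nu$.

**Limiting dynamics.—** We use Keldysh notation [10]. For $z=(t,\eta)$ with $\eta=\pm$, the insertion $O(z)$ multiplies the state by $O$ at time $t$, from the left if $\eta=+$ and from the right if $\eta=-$. A product of insertions is evaluated by evolving the state, applying the insertions chronologically and taking the trace. We write $\int dz=\sum_\eta\eta\int dt$, where $t$ runs from $0$ to the latest external time.

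The unknowns are amplitudes $\beta_\nu(t)$, overlaps $m_\nu(t)$, and symmetric kernels $C(z,z')$ and $D_\theta(z,z')$. The cued modes obey

$$\dot\beta_\nu=-(i\Omega_\nu+\kappa_\nu/2)\beta_\nu-igm_\nu . \tag{3}$$

Let $\langle\cdot\rangle^0_\xi$ refer to a single spin with initial state $\varrho_\xi$, dissipator $\mathcal D$ and Hamiltonian $\Omega X+h_\xi(t)Z$, where $h_\xi=2g\sum_\nu\xi_\nu\operatorname{Re}\beta_\nu$. Couple this spin to a Gaussian bath with correlation $\alpha g^2D$, where $D=\int D_\theta\,dP(\theta)$. A product $A$ of Pauli insertions then has expectation

$$\langle A\rangle_\xi=\sum_{n\ge0}\frac{(-\alpha g^2/2)^n}{n!}\int\Big\langle A\prod_{i=1}^nZ(z_i)Z(z_i')\Big\rangle^0_\xi\ \prod_{i=1}^nD(z_i,z_i')\,dz_i\,dz_i' . \tag{4}$$

This series converges absolutely when $D$ is bounded. The system is closed by

$$m_\nu(t)=2^{-p}\sum_\xi\xi_\nu\langle Z(t)\rangle_\xi,\qquad C(z,z')=2^{-p}\sum_\xi\langle Z(z)Z(z')\rangle_\xi, \tag{5}$$

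$$D_\theta(z,z')=D^0_\theta(z,z')-g^2\iint D^0_\theta(z,z_1)\,C(z_1,z_2)\,D_\theta(z_2,z')\,dz_1dz_2 . \tag{6}$$

The free kernel is symmetric, with $D^0_{\theta_\mu}(z,z')=\exp[-(i\eta'\Omega_\mu+\kappa_\mu/2)(t-t')]$ for $t\ge t'$.

Below, $\mathbb E$ is the disorder average. The symbol $\langle\cdot\rangle$ denotes the disorder-averaged expectation in the finite system, at fixed $\xi_k$ and $\theta_\mu$ for the spins and modes being observed. As in Ref. [2], we measure the error by a mean square distance:

$$\mathcal E_N(t)=\sum_{\nu\le p}\mathbb E\operatorname{Tr}\rho_t\left[(\hat m_\nu-m_\nu(t))^2+(b_\nu-\beta_\nu(t))^\dagger(b_\nu-\beta_\nu(t))\right].$$

**Theorem 1.** *For every $\alpha\in[0,\bar\alpha]$ and $T<\infty$, Eqs. (3)–(6) have a unique bounded solution on $[0,T]$. Let $A_1,\dots,A_r$ be fixed products of Pauli insertions on $r$ distinct spins, and let $\mu>p$. Then, as $N\to\infty$,*

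$$\langle A_1\cdots A_r\rangle=\prod_{k=1}^r\langle A_k\rangle_{\xi_k}+O(1/N),\qquad \langle x_\mu(z)x_\mu(z')\rangle=D_{\theta_\mu}(z,z')+O(1/N),$$

$$\mathcal E_N(t)=O(1/N),$$

*uniformly in $\alpha$ and in all times up to $T$. Both correlation functions have asymptotic expansions in $1/N$ to all orders, with coefficients that are smooth in $\alpha\in[0,\bar\alpha]$.*

The rate is optimal, since $\mathcal E_N(0)=\sum_\nu[1-m_\nu(0)^2]/N$. The function $\mathcal E_N$ includes sample-to-sample fluctuations, so the theorem also describes a typical individual set of patterns.

*Main steps of the proof.* The full proof is in the Supplemental Material. A background coupling has size $N^{-1/2}$, so adding absolute values over $\alpha N$ modes gives a divergent bound. We show that each sign that appears unpaired in an averaged correlation function costs a second factor $N^{-1/2}$, at every time. This yields bounds of the form $K^nn!$ on time derivatives, uniformly in $N$. These bounds let us approximate a correlation function, with exponential accuracy, by its derivatives at time zero. Those derivatives are polynomials in $1/N$ and $\alpha$, and the polynomial method of Ref. [11] then gives the expansion. Finally, we identify the leading term by removing one spin or one mode. ∎

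At $\alpha=0$ only the term $n=0$ remains in Eq. (4). Equations (3)–(5) are then the mean-field equations of Ref. [2], supplemented by $\mathcal D$. Theorem 1 determines their range of validity. Write $\bar X_\alpha(t)=2^{-p}\sum_\xi\langle X(t)\rangle_\xi$.

**Corollary.** *The mean-field prediction for $\langle A_1\cdots A_r\rangle$ has error $O(M/N)$ on $[0,T]$. Conversely,*

$$\bar X_\alpha(t)-\bar X_0(t)=-2\alpha g^2t^2\,\bar X_0(0)+O(\alpha t^3). \tag{7}$$

*Thus, if $g\bar X_0(0)\ne0$, the mean-field equations are exact in the thermodynamic limit if and only if $M/N\to0$.*

**Lifetime of a stored pattern.—** We now take $p=1$, $\mathcal D=0$, $\Omega>0$ and positive mode frequencies. Define

$$\omega_\mu^2=\Omega_\mu^2+\kappa_\mu^2/4,\qquad J_\mu=2g^2\Omega_\mu/\omega_\mu^2,\qquad J=J_1 .$$

The pattern-recognition phase of Ref. [2] is the region $J>\Omega$. In it, the mean-field equations have the stationary *retrieval state* with

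$$m_*=\sqrt{1-\Omega^2/J^2},\qquad \beta_1=\frac{-igm_*}{i\Omega_1+\kappa_1/2},$$

in which spin $k$ has Bloch vector $(-\Omega/J,\,0,\,\xi_km_*)$.

By Eq. (7), this state is not stationary at any positive load. An error bound that grows exponentially in time would protect the pattern only up to a time of order $\log(1/\alpha)$. The next result protects it for much longer.

**Theorem 2.** *Let $J>\Omega$, and let $J_\mu\le J$ on the support of $P$, as holds for identical modes. Start from the retrieval state. There is a constant $K$, independent of $\alpha$ and $t$, such that the solution of Eqs. (3)–(6) satisfies*

$$|m_1(t)-m_*|\le K\sqrt{\alpha(1+t)}\qquad\text{for all }t\ge0 .$$

*Main steps of the proof.* We construct an energy operator that boson loss can raise by at most a constant per mode and per unit time. The energy per spin therefore grows at most like $\alpha t$. Leaving the pattern requires crossing an energy barrier of order one per spin. By Theorem 1 the cued field is concentrated and moves continuously, so it cannot cross before this energy is available. ∎

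**Discussion.—** We have obtained the thermodynamic limit of the open multimode Dicke model at every bounded load. Mean-field theory is its zero-load case, and holds for any sublinear number of patterns. At small positive load a pattern persists for a time of order at least $1/\alpha$, although every mode injects noise.

Theorem 1 assumes product initial states, whereas for fixed $M$ Refs. [2,3] also allow correlated ones. Its constants depend on $T$, so it does not describe the stationary state at finite $N$. Theorem 2 takes $N\to\infty$ first and bounds the lifetime only from below. Whether the memory eventually decays, or survives forever below a critical load, is now a well-posed question about Eqs. (3)–(6), which we leave open.

---

# SUPPLEMENTAL MATERIAL

## S1. Notation

A *site* is a spin or a background mode, and its *type* is $\xi_k$ or $\theta_\mu$. An *edge* is a pair $e=(\mu,k)$ with $\mu>p$. A *letter* is one of the following maps:

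- a spin letter $\rho\mapsto\sigma\rho\sigma'$, with $\sigma,\sigma'\in\{1,X_k,Y_k,Z_k\}$;
- a background letter, which is left or right multiplication by $a_\mu$ or $a_\mu^\dagger$, with $\mu>p$;
- a cued letter, which is left or right multiplication by $b_\nu$ or $b_\nu^\dagger$.

A *word* is an expression $w=G_F\,A_n(t_n)\cdots A_1(t_1)$. Here the $A_i$ are letters, $T\ge t_n\ge\dots\ge t_1\ge0$, and $G_F=\prod_{e\in F}G_e$ for a set $F$ of edges. The word is *plain* if $F=\emptyset$. For $\lambda\in[0,1]$ define

$$\langle w\rangle_\lambda=\mathbb E\left[G_F\operatorname{Tr}\left(A_ne^{\lambda(t_n-t_{n-1})\mathcal L}\cdots A_1e^{\lambda t_1\mathcal L}\rho_0\right)\right],\qquad\langle w\rangle=\langle w\rangle_1 .$$

The types of the sites occurring in $w$ are held fixed, and everything else is averaged.

Let $d_\mu$ be the number of letters on background mode $\mu$ plus the number of edges of $F$ at $\mu$. The *size* and the *weight* of $w$ are

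$$s=n+|F|,\qquad |w|=N^{-|F|/2}\prod_{\mu>p}d_\mu^{\,d_\mu/2}\qquad(0^0=1).$$

We also allow each coupling $G_{\mu k}$ in $H$ to be multiplied by a number $u_{\mu k}\in[0,1]$. Two such changes are called *minor* for a plain word $w$. The first switches off all couplings of one spin that does not occur in $w$. The second rescales one edge whose two ends both occur in $w$.

Constants $K$ may change from line to line. In Secs. S2 and S3 they depend on the model parameters, on $T$ and on $\bar\alpha$, but never on $N$, $M$, the times or the types. Constants $K_w$ may also depend on the size of $w$.

At fixed $N$ and $M$, the modes are linear systems driven by bounded operators. All boson moments therefore stay finite, which justifies the differentiations below.

## S2. Proof of Theorem 1

We use two results from Sec. S3. Lemma 1 bounds $|\langle w\rangle|$ by $K^s|w|$. Lemma 5 gives each plain word an expansion in $1/N$, whose leading term $f_0(w;\alpha)$ factorizes over disjoint sets of sites and is unaffected by minor changes. It remains to identify $f_0$.

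Fix $\alpha$, and take a sequence of systems with $N,M\to\infty$ and load tending to $\alpha$. Define $\beta_\nu$, $m_\nu$, $C$ and $D_\theta$ as the limits of the corresponding correlation functions. They are bounded, and the kernels are symmetric. Lemma 1 justifies all limits taken under integrals.

**Cued modes.** We have $\mathcal L^\dagger b_\nu=-(i\Omega_\nu+\kappa_\nu/2)b_\nu-ig\hat m_\nu$. Integrating in time and passing to the limit gives Eq. (3).

**One spin.** Spin 1, of type $\xi$, couples to the rest through $Z_1\hat h$, where

$$\hat h=g\sum_{\nu\le p}\xi_\nu(b_\nu+b_\nu^\dagger)+\frac g{\sqrt N}\sum_{\mu>p}G_{\mu1}x_\mu .$$

Multiply this interaction by $u\in[0,1]$. For a product $A$ of Pauli insertions on spin 1,

$$\partial_u^n\langle A\rangle=(-i)^n\int\Big\langle A\prod_{i=1}^nZ_1(z_i)\hat h(z_i)\Big\rangle\,dz_1\cdots dz_n . \tag{S1}$$

Expand the factors $\hat h$ and apply Lemma 1. Apart from an overall factor $K_A K^n$, a background mode that occurs $j$ times contributes $(d/N)^{d/2}$, where $d$ is $j$ rounded up to an even number. Summed over the label of the mode, this contribution is at most $2\bar\alpha$ for $j\le2$, and tends to zero for $j\ge3$.

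There are at most $K^nn^{n/2}$ ways to divide $n$ positions into cued positions, singletons and pairs. Hence

$$\limsup_{N\to\infty}\ \sup_u|\partial_u^n\langle A\rangle|\le K_AK^nn^{n/2}.$$

The Taylor remainder of order $n$ about $u=0$ therefore vanishes when $N\to\infty$ and then $n\to\infty$.

At $u=0$, spin 1 evolves independently, and the rest of the system does not depend on the signs $G_{\mu1}$. Averaging these signs leaves only even multiplicities, so only pairs survive in the limit. Switching off spin 1 is a minor change for words on the other sites. By Lemma 5, each pair then contributes $\alpha g^2D(z_i,z_j)$, and each cued position contributes $h_\xi(t_i)$.

The limiting series is absolutely convergent, and it is the Dyson series for a Gaussian field with mean $h_\xi$ and covariance $\alpha g^2D$. Absorbing the mean into the single-spin Hamiltonian gives Eq. (4). Equation (5) follows by averaging over the type.

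**One background mode.** Expand in the interaction $gx_\mu S_\mu$ of a single mode of type $\theta$. At fixed $N$ the series converges absolutely, because $S_\mu$ is bounded and the free moments of order $n$ are at most $(n-1)!!$. The decoupled mode starts in the vacuum and has a quadratic generator, so it obeys Wick's theorem with kernel $D^0_\theta$ [10]. Contracting $x_\mu(z)$ either with $x_\mu(z')$ or with a vertex gives

$$\langle x_\mu(z)x_\mu(z')\rangle=D^0_\theta(z,z')-ig\int D_\theta^0(z,z_1)\,\langle S_\mu(z_1)x_\mu(z')\rangle\,dz_1 .$$

For a uniform sign $G$ and a smooth function $\Psi$, we have $\mathbb E[G\Psi(G)]=\int_0^1\mathbb E[\Psi'(uG)]\,du$. Apply this to each $G_{\mu k}$ in $S_\mu$. By exchangeability of the spins,

$$\langle S_\mu(z_1)x_\mu(z')\rangle=-ig\int_0^1du\int\langle Z_1(z_1)Z_1(z_2)\,x_\mu(z_2)x_\mu(z')\rangle^{(u)}\,dz_2 .$$

On the right, the edge $(\mu,1)$ is rescaled by $u$ and the type of spin 1 is averaged. The rescaling is a minor change, so the integrand tends to $C(z_1,z_2)D_\theta(z_2,z')$. This proves Eq. (6).

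**Uniqueness.** Take two bounded solutions. Let $\Delta(t)$ be the supremum of their differences $\delta\beta_\nu$, $\delta m_\nu$, $\delta C$ and $\delta D_\theta$, over all types and all times up to $t$. The integral of the modulus of a kernel difference over $[0,t]^2$ is at most $K\int_0^t\Delta$.

Single-spin correlators of Pauli insertions are bounded by one, and they change by at most $2\int|\delta h_\xi|$ when the field changes. Equations (3)–(5) therefore bound $\delta\beta_\nu$, $\delta m_\nu$ and $\delta C$ by $K\int_0^t\Delta$. Equation (6) gives

$$|\delta D_\theta(z,z')|\le K\int_0^t\Delta+K\int|\delta D_\theta(z_2,z')|\,|dz_2| .$$

Apply this inequality once more to $\delta D_\theta(z_2,z')=\delta D_\theta(z',z_2)$. The last term becomes a double integral, which is again at most $K\int_0^t\Delta$. Thus $\Delta(t)\le K\int_0^t\Delta$, and Gronwall's lemma gives $\Delta=0$.

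**Error bounds.** The statements about correlation functions now follow from Lemma 5. By exchangeability,

$$\mathbb E\operatorname{Tr}\rho_t\hat m_\nu^2=\frac1N+\Big(1-\frac1N\Big)\mathbb E\left[G_{\nu1}G_{\nu2}\operatorname{Tr}\rho_tZ_1Z_2\right]=m_\nu^2+O(1/N).$$

In the same way, the means of $\hat m_\nu$, $b_\nu$ and $b_\nu^\dagger b_\nu$ equal $m_\nu$, $\beta_\nu$ and $|\beta_\nu|^2$ up to $O(1/N)$. Hence $\mathcal E_N=O(1/N)$. ∎

**Proof of the Corollary.** Since $f_0$ is smooth in $\alpha$, the mean-field error is $O(\alpha+1/N)=O(M/N)$.

For Eq. (7), note that the terms $n\ge1$ of Eq. (4) are $O(\alpha t^2)$. By Eq. (3) and Gronwall's lemma, $h_\xi$ differs from its zero-load value by $O(\alpha t^3)$. The term $n=0$ therefore changes by $O(\alpha t^4)$, and the terms $n\ge2$ are $O(\alpha^2t^4)$. In the term $n=1$ we have $D=1+O(t)$, and the sum over branches gives

$$\operatorname{Tr}X[Z,[Z,\varrho_\xi]]+O(t)=4\operatorname{Tr}X\varrho_\xi+O(t).$$

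Multiplying by $-\alpha g^2t^2/2$ and averaging over $\xi$ proves Eq. (7). ∎

## S3. Lemmata

**Lemma 1.** *If $s\le N$, then $|\langle w\rangle_\lambda|\le K^s|w|$. This holds for all $u_{\mu k}\in[0,1]$, and with the types of all sites fixed.*

*Proof.* As in Ref. [12], we represent the disorder by auxiliary quantum systems. Attach to each edge a qubit in the state $|0\rangle$. Put $c_e=|0\rangle\langle1|$ and $n_e=c_e^\dagger c_e$, and replace $G_e$ by $c_e+c_e^\dagger$. These operators are conserved, and they are independent uniform signs in the initial state. The trace over the qubits therefore performs the average.

*Reduction to positive quantities.* Expand

$$G_F=\sum\ \prod_{e\in F_-}c_e^\dagger\prod_{e\in F_+}c_e,$$

where the sum runs over the $2^{|F|}$ partitions $F=F_+\sqcup F_-$. Every letter has the form $\rho\mapsto R_+\rho R_-^\dagger$. Write the propagators in Kraus form and apply the Cauchy–Schwarz inequality. Each term is then at most $(I_+I_-)^{1/2}$, where $I_\pm$ is the final expectation of $\prod_{e\in F_\pm}n_e$ when every letter is replaced by $\rho\mapsto R_\pm\rho R_\pm^\dagger$.

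Let $l_\mu^\pm$ count the edges of $F_\pm$ at $\mu$ together with the letters on $\mu$ that act from the corresponding side. Since $l_\mu^++l_\mu^-=d_\mu$, it suffices by symmetry to prove

$$I_+\le K^sN^{-|F_+|}\prod_\mu d_\mu^{\,l_\mu^+}. \tag{S2}$$

*Weights.* For each background mode with $d_\mu\ge1$, set $Q_\mu=d_\mu+a_\mu^\dagger a_\mu+\sum_kn_{\mu k}$. Consider the operators

$$W=\prod_{(\mu,k)\in F_+}(Q_\mu+Nn_{\mu k})\ \prod_\mu Q_\mu^{\,j_\mu}\ \prod_{\nu\le p}(1+b_\nu^\dagger b_\nu)^{j_\nu}.$$

When all exponents vanish, $\prod_{F_+}n_e\le N^{-|F_+|}W$. We propagate this bound backwards in time. Whenever we pass a bosonic letter acting from the left, we raise the exponent of its mode by one. At most $l_\mu^+\le d_\mu$ factors ever contain $Q_\mu$, and $j_\nu\le s\le N$.

For a spin letter, $R_+^\dagger WR_+=W$. Raising $Q_\mu$ by one multiplies $W$ by at most $(1+1/d_\mu)^{d_\mu}<3$. Also $a_\mu^\dagger a_\mu+1\le Q_\mu$. A background letter therefore obeys $R_+^\dagger WR_+\le3Q_\mu W$. Likewise, $(1+1/N)^{j_\nu}<3$ shows that a cued letter obeys $R_+^\dagger WR_+\le3(1+b_\nu^\dagger b_\nu)W$.

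*Propagation between letters.* We claim that

$$\mathcal L^\dagger W\le KsW. \tag{S3}$$

The free Hamiltonian and the $\mathcal D_k$ contribute zero. Boson loss contributes a nonpositive term, since $W$ increases with every occupation number. For the interaction, it suffices to bound the norm of $W^{-1/2}[V,W]W^{-1/2}$ for each of its terms $V$. Modes absent from $W$ contribute zero.

Fix a background mode $\mu$, and call its edges in $F_+$ *marked*. Decompose the Hilbert space into joint eigenspaces of $Q_\mu$ and the marked $n_{\mu k}$. Each term $V$ below maps distinct eigenspaces into distinct eigenspaces, so we may estimate it on one eigenspace at a time.

Suppose that $V$ takes $Q_\mu=q$ to $Q_\mu=q'$ and multiplies $W$ by $\gamma$. The required norm is then $|\gamma^{1/2}-\gamma^{-1/2}|$ times the norm of $V$ on that eigenspace. Here $q,q'\ge d_\mu$ and $|q-q'|\le2$, so that $q'\ge q/3$.

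(i) *Unmarked edges.* Together they give $gx_\mu(B+B^\dagger)$, where $B=N^{-1/2}\sum_{k\ \mathrm{unmarked}}u_{\mu k}c_{\mu k}Z_k$. Cauchy–Schwarz gives $B^\dagger B\le\sum_kn_{\mu k}$, and $[B,B^\dagger]\le1$. Each of the four resulting terms thus has norm at most $|g|q$. Since $|\log\gamma|\le Kd_\mu/q\le K$, they contribute at most $Kd_\mu$.

(ii) *A marked edge.* It gives four terms of norm at most $|g|\sqrt{q/N}$. If $q\le N$, then $\gamma^{\pm1}\le KN/q$, and the contribution is at most $K$. If $q>N$, then $|\log\gamma|\le K(d_\mu+N)/q\le KN/q$, and the contribution is at most $K\sqrt{N/q}\le K$.

(iii) *A cued mode.* Here we use the eigenspaces $a_\nu^\dagger a_\nu=q$. The two terms have norm at most $|g|\sqrt{N(q+1)}$, and $|\log\gamma|\le Kj_\nu/(N+q)\le K$. They contribute at most $Kj_\nu$.

Summing these contributions proves Eq. (S3). The propagators therefore cost a total factor of at most $e^{KsT}$.

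*Initial value.* At time zero, $Q_\mu=d_\mu$ and $n_e=0$. Poisson statistics and $j_\nu\le N$ give

$$\operatorname{Tr}\rho_0(1+b_\nu^\dagger b_\nu)^{j_\nu}\le\exp\left[N|\beta_\nu(0)|^2(e^{j_\nu/N}-1)\right]\le K^{j_\nu}.$$

This proves Eq. (S2). ∎

**Lemma 2.** *Let $w$ be plain and $s+2n\le N$. Then $|\partial_\lambda^n\langle w\rangle_\lambda|\le K_w^{n+1}n!$ on $[0,1]$, for all $u_{\mu k}\in[0,1]$.*

*Proof.* We keep all types fixed and average over them at the end. Because $\operatorname{Tr}\mathcal L(\cdot)=0$, differentiation in $\lambda$ acts on words by the Leibniz rule. It replaces a letter $A(t)$ by $t\,[A,\mathcal L](t)$. By Eqs. (1) and (2), this commutator is a sum of three kinds of *moves*.

- A *local move* has coefficient $O(1)$. It replaces the letter by another on the same spin or mode. For a spin letter it may also add a cued letter. Each letter has boundedly many such moves.
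- A *cued move* has coefficient $O(1/N)$. It replaces a cued letter by a letter on any one spin.
- An *edge move* has coefficient $O(N^{-1/2})G_{\mu k}$. It either replaces a letter on $\mu$ by a letter on $k$, or changes a letter on $k$ and adds a letter on $\mu$. There are boundedly many for each letter and incident edge. Since $G_e^2=1$, the move adds the edge to $F$ or removes it.

Each move raises the size by at most two. After each move we merge spin letters that share both site and time, which does not change the weight. Every spin then carries at most $s_0$ letters, where $s_0$ is the size of the original word.

Take a word of size $s\le N$. We sum, over all its moves, the modulus of the coefficient times the ratio of the new weight to the old one. Local and cued moves leave the weight unchanged and contribute at most $Ks$. For edge moves there are four cases.

| Move | Change of $d_\mu$ | Weight ratio at most | Total contribution at most |
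|---|---|---|---|
| from $k$ to $\mu$, $e\notin F$ | $+2$ | $3(d_\mu+2)N^{-1/2}$ | $Ks\sum_{\mu>p}(d_\mu+2)/N\le Ks$ |
| from $k$ to $\mu$, $e\in F$ | $0$ | $N^{1/2}$ | $Ks_0\lvert F\rvert$ |
| from $\mu$ to $k$, $e\notin F$ | $0$ | $N^{-1/2}$ | $Ks$ |
| from $\mu$ to $k$, $e\in F$ | $-2$ | $N^{1/2}/d_\mu$ | $Ks$ |

The first row uses $\sum_\mu d_\mu\le s\le N$ and $M-p\le\bar\alpha N$. The last row uses that at most $d_\mu$ edges of $F$ meet $\mu$.

The sum is thus at most $Ks_0s$. Iterating $n$ times and applying Lemma 1 bounds the derivative by

$$K^{s_0+2n}|w|\prod_{j<n}Ks_0(s_0+2j)\le K_w^{n+1}n! .\qquad∎$$

**Lemma 3.** *For a plain word $w$, the derivative $\partial_\lambda^n\langle w\rangle_\lambda|_{\lambda=0}$ is a polynomial in $(1/N,\alpha)$ of degree at most $s+2n$. Its value at $1/N=0$ is unaffected by minor changes. If plain words $w,w'$ share no site, all derivatives of $\langle ww'\rangle_\lambda-\langle w\rangle_\lambda\langle w'\rangle_\lambda$ at $\lambda=0$ vanish at $1/N=0$.*

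*Proof.* We count trees, as in classical derivations of mean-field limits [13]. Write the derivative as a sum over sequences of $n$ moves, now without merging letters. Call a site *new* if it does not occur in $w$. Group together sequences that differ only by a relabelling of the new sites. The resulting classes do not depend on $N$ or $M$.

At $\lambda=0$ we evaluate in $\rho_0$, which is independent of the background signs. A class therefore contributes only if it uses every edge an even number of times.

Suppose such a class has $n_1$ edge moves and $n_2$ cued moves, and visits $n_s$ new spins and $n_m$ new modes. Each new site is first reached by a cued move or through an edge, and different new sites are first reached through different edges. Hence

$$n_s+n_m\le n_1/2+n_2 . \tag{S4}$$

Let $w$ contain $k_s$ spins and $k_m$ background modes. The number of labellings, times the powers of $N$ in the coefficients, equals

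$$N^{-(n_1/2+n_2-n_s-n_m)}\prod_{i<n_s}\Big(1-\frac{k_s+i}N\Big)\prod_{i<n_m}\Big(\alpha-\frac{k_m+i}N\Big).$$

This formula also vanishes correctly when there are too few sites. By Eq. (S4), it is a polynomial of degree at most $n$.

The initial expectation of the spin and background letters, averaged over the new types with their coefficients, is independent of $N$ and $M$. For the cued letters, we normal order using $[b_\nu,b_\nu^\dagger]=1/N$. This gives a polynomial in $1/N$ of degree at most $(s+n)/2$. Its constant term replaces $b_\nu$ and $b_\nu^\dagger$ by $\beta_\nu(0)$ and its conjugate. The first claim follows.

Only classes with equality in Eq. (S4) survive at $1/N=0$. In them, every cued move reaches a new spin, and every edge reaches a new site on its first use. No edge between two sites of $w$ is used. Switching off one spin merely replaces $k_s$ by $k_s+1$. This proves the second claim.

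Now consider a surviving class for $ww'$. A move keeps a letter on its site, reaches a new site, or reuses an edge. By induction, the descendants of $w$ and those of $w'$ occupy disjoint sets of sites. The initial expectation, the type average and the leading count all factorize. The surviving sequences are exactly the interleavings of a surviving sequence for $w$ with one for $w'$. The Leibniz rule gives the last claim. ∎

**Lemma 4.** *For every $K$ there are an integer $L$ and linear combinations $\ell_q(f)$ of $f(0),\dots,f^{(Lq)}(0)$, for $q\ge1$, with the following property. If $|f^{(n)}|\le BK^nn!$ on $[0,1]$ for all $n\le Lq$, then $|f(1)-\ell_q(f)|\le B\,4^{-q}$.*

*Proof.* We may take $B=1$. Choose an integer $m\ge16K$, and set $h=1/m$, $L=4^m$ and $n_i=4^{m-i}q$. The functions $\phi_j=h^jf^{(j)}/j!$ obey $|\phi_j|\le16^{-j}$. For $j<n\le Lq$, Taylor's theorem gives

$$\Big|\phi_j(\lambda+h)-\sum_{l=j}^{n-1}\binom lj\phi_l(\lambda)\Big|\le\binom nj16^{-n}\le8^{-n}.$$

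Suppose that the $\phi_j(ih)$ with $j<n_i$ are approximated within $4^{-n_i}$ by linear combinations of the initial derivatives. This holds for $i=0$. Since $\sum_{l<n}\binom lj\le2^n$, the formula approximates $\phi_j((i+1)h)$ within

$$2^{n_i}4^{-n_i}+8^{-n_i}\le4^{-n_{i+1}}.$$

After $m$ steps we obtain $f(1)$ within $4^{-q}$. ∎

**Lemma 5.** *For every plain word $w$ there are functions $f_j(w;\cdot)\in C^\infty[0,\bar\alpha]$ such that, for every $n$ and all large $N$,*

$$\Big|\langle w\rangle-\sum_{j<n}f_j(w;\alpha)N^{-j}\Big|\le K_{w,n}N^{-n}.$$

*The bounds, including those on derivatives in $\alpha$, are uniform in the times and types. Minor changes do not alter the limit $f_0$. If $w$ and $w'$ share no site, then $f_0(ww';\alpha)=f_0(w;\alpha)f_0(w';\alpha)$.*

*Proof.* We use Markov's inequality as in Ref. [11]. It states that a polynomial $\Pi$ of degree $d$ on an interval $I$ obeys $\|\Pi'\|_\infty\le2d^2\|\Pi\|_\infty/|I|$. Consequently, if a subset of $I$ is $|I|/(4d^2)$-dense, then $\|\Pi\|_\infty$ is at most twice the supremum of $|\Pi|$ on that subset.

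Set $\Pi_0=0$, and let $\Pi_q(1/N,\alpha)$ be the result of applying $\ell_q$ to $\lambda\mapsto\langle w\rangle_\lambda$. By Lemma 3, this is a polynomial of degree at most $s+2Lq$. By Lemmata 2 and 4,

$$|\langle w\rangle-\Pi_q(1/N,\alpha)|\le K_w4^{-q}\qquad\text{for }N\ge s+2Lq . \tag{S5}$$

Let $\Delta_q=\Pi_{q+1}-\Pi_q$ and $N_q=K_0(q+1)^2$, where $K_0$ is a large integer depending on $s$ and $L$. Then $|\Delta_q|\le K_w4^{-q}$ at every realizable pair $(1/N,\alpha)$ with $N\ge N_q$.

For each such $N$, the realizable loads are $(s+1)/N$-dense in $[0,\bar\alpha]$. The bound thus extends to all $\alpha$ in that interval, at the cost of a factor two. For each fixed $\alpha$, the points $1/N$ are $N_q^{-2}$-dense in $[0,1/N_q]$. The bound therefore extends to the rectangle $[0,1/N_q]\times[0,\bar\alpha]$, at the cost of another factor two.

On this rectangle, Markov's inequality bounds every derivative of $\Delta_q$ of total order $j$ by $K_{w,j}(q+1)^{4j}4^{-q}$. Hence

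$$f_j(w;\alpha)=\frac1{j!}\sum_{q\ge0}\partial_1^j\Delta_q(0,\alpha)$$

is smooth in $\alpha$, where $\partial_1$ acts on the first variable.

Let $q_*$ be the largest $q$ with $N_q\le N$, so that $q_*$ is of order $\sqrt N$. By Eq. (S5),

$$\langle w\rangle=\sum_{q\le q_*}\Delta_q(1/N,\alpha)+O(4^{-q_*}).$$

Expand each $\Delta_q$ in $1/N$ to order $n$. The remainders sum to $O(N^{-n})$, and the terms with $q>q_*$ in the series for $f_j$ are smaller than any power of $1/N$. This proves the expansion.

For factorization, apply Lemma 4 to $f(\lambda)=\langle ww'\rangle_\lambda-\langle w\rangle_\lambda\langle w'\rangle_\lambda$. Lemma 2 supplies the derivative bounds, and Lemma 3 gives $\ell_q(f)\to0$ as $N\to\infty$. Thus $\limsup|f(1)|\le K_{ww'}4^{-q}$ for every $q$, and $f(1)\to0$. The same argument applies to the difference caused by a minor change. ∎

## S4. The retrieval state at small load

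In this section the constants are independent of $\alpha$ and $t$. The case $\alpha=0$ is the mean-field stationary solution. For $\alpha>0$ we take $M=1+\lfloor\alpha N\rfloor$ and let $N\to\infty$.

### Energy balance

Define $v_\mu=\mathcal L^\dagger x_\mu=-(i\Omega_\mu+\kappa_\mu/2)a_\mu+\text{h.c.}$ Direct computation gives

$$\mathcal L^\dagger v_\mu=-\omega_\mu^2x_\mu-\kappa_\mu v_\mu-2g\Omega_\mu S_\mu,$$

$$\mathcal L^\dagger x_\mu^2=\{x_\mu,v_\mu\}+\kappa_\mu,\qquad\mathcal L^\dagger v_\mu^2=\{v_\mu,\mathcal L^\dagger v_\mu\}+\kappa_\mu\omega_\mu^2 .$$

Moreover,

$$\mathcal L^\dagger\Big(\Omega\sum_kX_k+g\sum_\mu x_\mu S_\mu\Big)=g\sum_\mu v_\mu S_\mu,$$

because the two commutators involving the transverse field cancel. The operator

$$\mathcal H=\Omega\sum_kX_k+\sum_\mu\Big(gx_\mu S_\mu+\frac{v_\mu^2+\omega_\mu^2x_\mu^2}{4\Omega_\mu}\Big)$$

therefore satisfies, for every realization of the disorder,

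$$\mathcal L^\dagger\mathcal H=\sum_\mu\frac{\kappa_\mu}{2\Omega_\mu}(\omega_\mu^2-v_\mu^2)\le KM .$$

Put $\varphi_*=Jm_*$ and $\Phi_*=-J+\varphi_*^2/(2J)$. In the retrieval state, $\operatorname{Tr}\rho_0\mathcal H=N\Phi_*+\sum_\mu\omega_\mu^2/(2\Omega_\mu)$. It follows that

$$\operatorname{Tr}\rho_t\mathcal H/N-\Phi_*\le K(1+t)M/N. \tag{S6}$$

Next introduce the commuting fields $y_\mu=-gx_\mu/\sqrt N$ and $\varphi_k=\sum_\mu G_{\mu k}y_\mu$, and the function

$$\Phi(y)=\frac{\|y\|^2}{2J}-\frac1N\sum_k\sqrt{\Omega^2+\varphi_k^2}.$$

Drop the terms $v_\mu^2$ from $\mathcal H$ and use $J_\mu\le J$. For real $u$, bound each spin term $\Omega X_k-(\varphi_k+u\xi_k)Z_k$ by its lowest eigenvalue. With $\mathbf e_1$ the first unit vector, this gives the operator inequality

$$\frac{\mathcal H}N-u\Big(\hat m_1-\frac{y_1}J\Big)\ge\Phi(y+u\mathbf e_1)-\frac{u^2}{2J}. \tag{S7}$$

### Energy barrier

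The next lemma is a transverse-field version of the barrier estimates for the classical Hopfield model [14].

**Lemma 6.** *There are $c,r,\alpha_0>0$ such that, for $0<\alpha\le\alpha_0$, the following holds on an event $\mathcal G$ whose probability tends to one. We have $\Phi\ge-K$ everywhere, and*

$$\Phi(y)-\Phi_*\ge c\,(y_1-\varphi_*)^2-K\alpha\qquad\text{whenever }|y_1-\varphi_*|\le r .$$

*Proof.* We use the following standard bound [15]. For an $n\times M$ matrix $R$ of independent uniform signs, with probability at least $1-2e^{-\tau^2}$,

$$\big|\,\|Ry\|-\sqrt n\,\|y\|\,\big|\le K(\sqrt M+\tau)\|y\|\qquad\text{for all }y,$$

where $K$ is universal.

Taking $R=G^{\mathsf T}$ and $\tau=\sqrt M$ shows that $\Gamma=GG^{\mathsf T}/N$ obeys $\|\Gamma-1\|\le K\sqrt\alpha\le1/4$ for small $\alpha$. Next apply the bound to every set $\Lambda$ of $\lfloor\chi N\rfloor$ spins, with $\tau^2=2\chi N\log(e/\chi)$. There are at most $(e/\chi)^{\chi N}$ such sets. For a small absolute constant $\chi$ and small $\alpha$, a union bound gives

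$$\frac1N\sum_{k\in\Lambda}(G^{\mathsf T}y)_k^2\le\frac{\|y\|^2}4\qquad\text{for all }y\text{ and all }|\Lambda|\le\chi N. \tag{S8}$$

Let $\mathcal G$ be the event on which both estimates hold. On it, $\Phi\ge\|y\|^2/(2J)-\Omega-2\|y\|\ge-K$.

Write $E_k=\sqrt{\Omega^2+\varphi_k^2}$. Completing the square gives

$$2J(\Phi-\Phi_*)=\frac1N\sum_k(E_k-J)^2-y\cdot(\Gamma-1)y .$$

Since $J^2=\Omega^2+\varphi_*^2$, we have $|E_k-J|\ge\big||\varphi_k|-\varphi_*\big|\,\varphi_*/(\Omega+J)$. Hence

$$2J(\Phi-\Phi_*)\ge c_0\zeta^2-y\cdot(\Gamma-1)y,\qquad\zeta^2=\frac1N\sum_k(|\varphi_k|-\varphi_*)^2,$$

with $c_0=\varphi_*^2/(\Omega+J)^2$. Set $\delta=y-\varphi_*\mathbf e_1$, $r_0=\varphi_*\sqrt{\chi/2}$ and $r=r_0^2/(4\varphi_*)$.

*Case $\|\delta\|\le r_0$.* At most $\chi N$ spins have $|(G^{\mathsf T}\delta)_k|>\varphi_*$. For every other spin, $(|\varphi_k|-\varphi_*)^2=(G^{\mathsf T}\delta)_k^2$. By Eq. (S8),

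$$\zeta^2\ge\tfrac34\|\delta\|^2-\tfrac14\|\delta\|^2=\tfrac12\|\delta\|^2 .$$

Because $\Gamma_{11}=1$ exactly, $y\cdot(\Gamma-1)y\le K\sqrt\alpha\,\|\delta\|$. Therefore $2J(\Phi-\Phi_*)\ge c_0\|\delta\|^2/4-K\alpha$, which implies the claim.

*Case $\|\delta\|>r_0$.* If $|y_1-\varphi_*|\le r$, then

$$\|y\|^2=\varphi_*^2+\|\delta\|^2+2\varphi_*(y_1-\varphi_*)\ge\varphi_*^2+r_0^2/2 .$$

For small $\alpha$ the triangle inequality gives $\zeta\ge(1-K\sqrt\alpha)\|y\|-\varphi_*\ge c_1\|y\|$, with $c_1>0$. Thus $2J(\Phi-\Phi_*)\ge(c_0c_1^2-K\sqrt\alpha)\|y\|^2$. This exceeds a positive constant, and the claim follows after decreasing $c$. ∎

### Proof of Theorem 2

Let $\alpha\le\alpha_0$ and $\bar y(t)=-2g\operatorname{Re}\beta_1(t)$. The function $\bar y$ is continuous, and $\bar y(0)=\varphi_*$. By Theorem 1, $y_1\to\bar y(t)$ and $\hat m_1\to m_1(t)$ in mean square, at each fixed $t$.

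Take the expectation of Eq. (S7) in $\rho_t$, multiply by the indicator of $\mathcal G$, and average over the disorder. Use Eq. (S6) on the left and Lemma 6 on the right. Values of $y_1+u$ outside the window of Lemma 6 do not affect the limit when $|\bar y(t)+u-\varphi_*|<r$, since their probability vanishes and $\Phi\ge-K$. For all such $u$ we obtain

$$c\,(\bar y(t)+u-\varphi_*)^2+u\Big(m_1(t)-\frac{\bar y(t)}J\Big)\le K\alpha(1+t)+\frac{u^2}{2J}. \tag{S9}$$

Put $\epsilon=\sqrt{\alpha(1+t)}$, and suppose that $\epsilon$ is below a small constant $\epsilon_0\le\sqrt{\alpha_0}$. Taking $u=0$ shows that, at all times up to $t$, $|\bar y-\varphi_*|\le K\epsilon$ whenever $|\bar y-\varphi_*|<r$. We choose $\epsilon_0$ so that $K\epsilon_0<r/2$ and $\epsilon_0<r/2$. By continuity, $\bar y$ cannot reach distance $r/2$ from $\varphi_*$. Hence $|\bar y(t)-\varphi_*|\le K\epsilon$.

We may now take $u=\pm\epsilon$ in Eq. (S9), which gives $|m_1(t)-\bar y(t)/J|\le K\epsilon$. Since $m_*=\varphi_*/J$, we conclude that $|m_1(t)-m_*|\le K\epsilon$. For $\epsilon\ge\epsilon_0$ the same inequality holds after enlarging $K$, because $|m_1|\le1$. ∎
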